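# Light vector meson decuplet–octet baryon vertices to all orders in SU(3) breaking

Claude

*Autonomous unpublished manuscript*

**Abstract.** In leading-order light cone sum rules, with disconnected diagrams omitted, the couplings of light vector mesons to decuplet–octet baryons are known to reduce to one universal function. We derive the exact form of this reduction in QCD with three unequal quark masses. One function describes all octet-meson vertices, disconnected diagrams included, and a second enters only for the flavor singlet. Both are polynomials of bounded degree in the masses on the quark lines, with regular, flavor-symmetric coefficients. This yields every linear flavor relation among the 60 couplings at every order of $SU(3)_f$ breaking. Through first, second, …, sixth order there remain 54, 43, 28, 14, 5 and 1 relations. In the isospin limit exactly two hold through second order. We also obtain a leading-twist sum rule for the coupling $g_3$ and show that its published $\Delta N\rho$ value is almost entirely an unsubtracted contribution of $g_1$.

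PACS numbers: 11.55.Hx, 11.30.Hv, 13.30.Eg, 14.20.Jn

## 1 Introduction

Analyses of meson production and of hyperon–nucleon scattering require many meson–baryon coupling constants, few of which can be measured directly. It is therefore useful to know which relations among them follow from QCD itself, and to what accuracy.

The decuplet–octet–vector meson (DOV) couplings were calculated in light cone sum rules (LCSR) by Aliev, Özpineci, Savcı and Zamiralov [1]. Their main result is that, for each Lorentz structure, one invariant function $\Pi_1$ describes all channels even when $SU(3)_f$ is broken. Related reductions are given in [2–4]. The result of [1] concerns correlation functions at leading order in $\alpha_s$, with the meson attached to a valence line. Moreover, $\Pi_1$ must be evaluated again for each meson and each pair of spectators, so its existence alone does not relate channels that differ in these.

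Model-independent relations are known at first order in the breaking. There are seven among the twelve isospin-symmetric couplings of a meson octet [5], and the $1/N_c$ expansion adds further constraints [6]. Bickerton et al. [7] gave the complete expansion of octet–octet matrix elements for $m_u=m_d$ and separated connected from disconnected terms. They did not treat decuplet–octet transitions or unequal light masses. An order-by-order algorithm for $SU(3)$ sum rules is given in [8], and an all-order solution for $SU(2)$ in [9].

Here we solve the DOV problem to all orders for three unequal masses. Kostant's theorem [10] guarantees that polynomial covariants of one adjoint matrix have a finite free basis over the invariants; see [11] for such modules in flavor physics. Our contribution is to find this basis for the DOV vertex, to show that it has the universal-function form, and to extract the relations. The proof is self-contained and uses a determinant argument modeled on Saito's criterion [12].

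Section 2 contains the exact representation, the relations that follow from it, and the sum rule for $g_3$. Section 3 compares these results with the numbers of [1]. Explicit formulas are collected in three appendices.

## 2 Light cone sum rules and exact relations for the DOV coupling constants

In the symmetry limit the flavor structure of the vertex is

$$
\mathcal L=2\sqrt3\,g\,\epsilon_{jln}\,\bar O^n_k\,V^j_i\,D^{ikl}+\text{h.c.},\qquad \epsilon_{uds}=1 . \tag{1}
$$

The upper index labels the rows of

$$
O=\begin{pmatrix}\frac{\Sigma^0}{\sqrt2}+\frac{\Lambda}{\sqrt6}&\Sigma^+&p\\ \Sigma^-&-\frac{\Sigma^0}{\sqrt2}+\frac{\Lambda}{\sqrt6}&n\\ \Xi^-&\Xi^0&-\frac{2\Lambda}{\sqrt6}\end{pmatrix},\qquad
V=\begin{pmatrix}\frac{\omega+\rho^0}{\sqrt2}&\rho^+&K^{*+}\\ \rho^-&\frac{\omega-\rho^0}{\sqrt2}&K^{*0}\\ K^{*-}&\bar K^{*0}&\phi\end{pmatrix}.
$$

Thus $\bar O^n_k$ creates the baryon $O^k_n$, and $V^j_i$ creates the meson $q_i\bar q_j$. The tensor $D$ is symmetric, with $D^{uuu}=\Delta^{++}$, $D^{uud}=\Delta^+/\sqrt3$, $D^{uds}=\Sigma^{*0}/\sqrt6$, and so on. Electromagnetic corrections are excluded throughout.

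The sum rules are based on the correlation function

$$
\Pi_\mu=i\int d^4x\,e^{ipx}\langle V(q)|T\{\eta(x)\bar\eta_\mu(0)\}|0\rangle , \tag{2}
$$

where $\eta$ and $\eta_\mu$ interpolate the octet and the decuplet. Write $\hat a=a_\nu\gamma^\nu$ and $P=p+q/2$. For $q\cdot\varepsilon=0$ the vertex is $\bar u(p)\Gamma_\mu\gamma_5u^\mu(p+q)$, with [13]

$$
\Gamma_\mu=g_1(q_\mu\hat\varepsilon-\varepsilon_\mu\hat q)+g_2[(p\cdot\varepsilon)q_\mu-(P\cdot q)\varepsilon_\mu]-g_3m_V^2\varepsilon_\mu .
$$

Spin-1/2 states in the decuplet channel are removed by moving $\gamma_\mu$ to the right and discarding the terms with $\gamma_\mu$ or $(p+q)_\mu$. Let $m_1,m_2$ be the decuplet and octet masses and $\lambda_D,\lambda_O$ the residues. The ground states then contribute

$$
\frac{\lambda_O\lambda_D}{[m_1^2-(p+q)^2](m_2^2-p^2)}\,(\hat p+m_2)\Gamma_\mu(\hat p+\hat q-m_1)\gamma_5 . \tag{3}
$$

Define invariant amplitudes by

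$$
\Pi_\mu=\big[T_1\,\hat\varepsilon\hat p\,q_\mu-T_2\,\hat q\hat p\,(p\cdot\varepsilon)q_\mu+T_3\,\hat q\hat p\,\varepsilon_\mu\big]\gamma_5+\text{other structures}. \tag{4}
$$

Moving $\hat p$ to the right in (3) gives, apart from the common prefactor,

$$
T_1\to(m_1+m_2)g_1,\qquad T_2\to g_2,\qquad T_3\to m_V^2g_3+(P\cdot q)g_2-(m_1+m_2)g_1 . \tag{5}
$$

The last two terms of $T_3$ appear in Wang's treatment of heavy baryons [14] but are missing in [1]. The amplitude that isolates $g_3$ is

$$
W=T_1+T_3-(P\cdot q)T_2\ \to\ m_V^2g_3 . \tag{6}
$$

We calculate $W$ at the end of this section. First we determine the flavor dependence, which has the same form for every Lorentz structure.

**Connected diagrams.** Up to normalization, the octet currents of [1] are $\frac12t_{jl;k}J(j,l;k)$, summed over flavors, where $t_{jl;k}=\epsilon_{jln}\bar O^n_k$ and

$$
J(j,l;k)=\epsilon^{abc}\big[(q_j^{aT}Cq_l^b)\gamma_5q_k^c+\beta(q_j^{aT}C\gamma_5q_l^b)q_k^c\big]=-J(l,j;k).
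$$

Since $\bar O$ is traceless, $t_{kl;j}=t_{jl;k}-t_{jk;l}$. The decuplet current is totally symmetric in flavor.

Interpolate the meson by a quark bilinear and contract the quarks in a fixed gluon field. In a connected diagram one line leaves the decuplet with flavor $i$, passes through the bilinear, and enters the octet with flavor $j$. We underline this quark. The sum of contractions is proportional to

$$
\sum V^j_iD^{ikl}\Big[t_{jl;k}\langle J(\underline j,l;k)\rangle_i+\tfrac12t_{kl;j}\langle J(k,l;\underline j)\rangle_i\Big].
$$

The second contraction is antisymmetric in $k,l$, so its coefficient can be replaced by $t_{jl;k}$. After the average over gluon fields we obtain (1) with

$$
g\ \to\ F(i,j;k,l)\propto\big\langle J(\underline j,l;k)+J(k,l;\underline j)\big\rangle_i . \tag{7}
$$

At leading order this is the function $\Pi_1(q_j,q_k,q_l)$ of [1], evaluated for the meson $q_i\bar q_j$. Equation (7) extends that reduction to all connected diagrams. It does not yet cover disconnected diagrams, the division by residues, or mixing.

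**The full vertex.** Fix the average quark mass $\bar m>0$. Let $Y$ be the traceless part of the mass matrix, with eigenvalues $y_i=m_i-\bar m$. By a *covariant vertex* we mean a form $\mathcal G(\bar O,V,D;Y)$ that is linear in each field, analytic at $Y=0$, and invariant under a simultaneous $SU(3)$ rotation of all four arguments. Everything below also holds for formal power series in $Y$.

The physical couplings define such a vertex under the usual assumption of flavor perturbation theory. This assumption is that near $Y=0$ the poles of the three multiplets remain isolated (on the unphysical sheet for unstable states), and that the Green functions are analytic in $Y$ on fixed contours around them.

To see this, integrate a two-point function around the poles of one multiplet. The result is a covariant analytic matrix $\mathcal N=\lambda\lambda^T$, where $\lambda$ contains the overlaps of the currents with the mass eigenstates. The triple integral of the three-point function, with kinematic factors divided out, is $(\lambda_O\otimes\lambda_V\otimes\lambda_D)g$. Each $\mathcal N$ is invertible at $Y=0$, so $\mathcal N^{-1/2}$ is covariant and analytic. Hence so is $(U_O\otimes U_V\otimes U_D)g$, where the $U=\mathcal N^{-1/2}\lambda$ are orthogonal mixing matrices. Couplings below refer to this flavor basis. For $m_u=m_d$ the only nontrivial rotation takes the physical $\omega,\phi$ to the ideal states.

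**Theorem 1.** *For diagonal $Y$, every covariant vertex can be written in exactly one way as*

$$
\mathcal G=2\sqrt3\sum_{j,k,l,n}\epsilon_{jln}\bar O^n_k\Big[\sum_iF(i,j;k,l)\,V^j_iD^{ikl}+(y_j-y_l)H(k,n)\,(\mathrm{tr}\,V)\,D^{jkl}\Big], \tag{8}
$$

$$
F=\sum_{a,b,c=0}^2\ \sum_{e=0}^1f_{abce}\,y_i^ay_j^by_k^cy_l^e,\qquad H=\sum_{a=0}^2\sum_{b=0}^1h_{ab}\,y_k^ay_n^b , \tag{9}
$$

*where the $54+6$ coefficients are symmetric functions of $m_u,m_d,m_s$, analytic at the symmetric point.*

*Proof.* A monomial in (9) inserts powers of $Y$ between contracted indices, so it defines a covariant vertex. Call these 60 vertices $B_A$ and their degrees $d_A$, counting the factor $y_j-y_l$. Then

$$
\begin{aligned}
\sum_At^{d_A}&=(1+t)(1+t+t^2)^3+t(1+t)(1+t+t^2)\\
&=1+5t+11t^2+15t^3+14t^4+9t^5+4t^6+t^7 ,
\end{aligned} \tag{10}
$$

and $\sum_Ad_A=204$.

Flavor conservation also allows exactly 60 amplitudes. Each of the six mesons with $i\ne j$ accompanies the six octet baryons containing $q_j$, and each of the three diagonal mesons accompanies all eight. The decuplet baryon is then fixed. Let $B$ be the $60\times60$ matrix whose columns are the amplitudes of the $B_A$.

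(i) *$B$ is invertible for distinct masses.* All amplitudes of (8) are listed in Appendix A. Equation (A.3) determines $H(k,n)$ for $k\ne n$. Linear interpolation in $y_n$ at fixed $k$, followed by quadratic interpolation in $y_k$, determines the $h_{ab}$. Equations (A.1), (A.2) and (A.4) then determine $F(i,j;k,l)$ for all $j\ne l$. Linear interpolation in $y_l$, followed by quadratic interpolation in the other three variables, determines the $f_{abce}$. Thus $\det B$ is a nonzero homogeneous polynomial of degree 204.

(ii) *The determinant of any 60 covariant vertices is divisible by $\mathcal V^{68}$*, where

$$
\mathcal V=(m_u-m_d)(m_u-m_s)(m_d-m_s).
$$

Write $Y=Y_0+\vec\zeta\cdot\vec\tau$, with $Y_0$ isospin invariant and the Pauli matrices acting on $u,d$. The term of degree $r$ in $\vec\zeta$ contains only isospins $I\le r$. For diagonal $Y$, an amplitude of total isospin $I$ is therefore divisible by $(m_u-m_d)^I$.

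A constant change of basis gives each of the 60 rows a definite isospin. These isospins add up to 68 (Appendix B), so the determinant contains the factor $(m_u-m_d)^{68}$. The same argument with $U$-spin and $V$-spin gives the other two factors.

(iii) Since $3\times68=204$, steps (i) and (ii) imply $\det B=\text{const}\cdot\mathcal V^{68}$ with a nonzero constant. For distinct masses write $\mathcal G=\sum_Ac_AB_A$. By Cramer's rule, $c_A$ is the determinant of 60 covariant vertices divided by $\det B$. By (ii) the denominator cancels, and $c_A$ is analytic.

Uniqueness follows from (i) and continuity. Permutations of the masses are induced by $SU(3)$ rotations, so uniqueness makes each $c_A$ symmetric. ∎

For $\mathrm{tr}\,V=0$ the second term of (8) drops out. Hence **one universal function describes all physical couplings of the meson octet to all orders, OZI-violating diagrams included**. Together with the polynomial form (9), this is our main result. For the nonet, $H$ cannot in general be omitted, because an amplitude such as $\Sigma^{*+}\to\Sigma^+(d\bar d)$ vanishes for every $F$. The proof does not use the spin of the meson, so the theorem also covers the pseudoscalar vertices of [3] and decuplet–octet transition form factors.

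As an example, consider the disconnected structure $2\sqrt3\,\mathrm{tr}(VY)\,\epsilon_{jln}\bar O^n_k(y_j-y_l)D^{jkl}$, which does couple to octet mesons. For distinct $j,l,n$,

$$
\mathrm{tr}(VY)=y_n\,\mathrm{tr}\,V+(y_j-y_n)V^j_j+(y_l-y_n)V^l_l .
$$

The structure therefore has the form (8), with $H=y_n$ and

$$
F=2\delta_{ij}(y_j-y_l)(y_j-y_n)=2(y_i^2+y_iy_j+y_j^2)-\mathrm{tr}\,Y^2 .
$$

Such an absorption is impossible for decuplet–decuplet vertices. There the term $\mathrm{tr}(VY)\bar DD$ couples $\Delta^{++}$ to the octet meson $d\bar d-s\bar s$, which no connected structure can do.

**Relations at each order.** Set $Y=\xi Y_*$, where $Y_*$ has distinct eigenvalues. A *relation valid through order $N$* is a $\xi$-independent linear combination of amplitudes that is $O(\xi^{N+1})$ for every covariant vertex. Its weights may depend on the ratio $(m_d-m_u)/(m_s-m_u)$.

**Theorem 2.** *The relations valid through order $N$ are exactly those obtained by setting to zero the coefficients in (9) with $d_A>N$. Their numbers are:*

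| $N$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|---|
| Free constants | 1 | 6 | 17 | 32 | 46 | 55 | 59 | 60 |
| Relations | 59 | 54 | 43 | 28 | 14 | 5 | 1 | 0 |

*Proof.* By Theorem 1, $\mathcal G=\sum_Ac_A(\xi)\,\xi^{d_A}B_A(Y_*)$ with regular $c_A$, and the $B_A(Y_*)$ form a basis of the amplitude space. A linear combination that annihilates all $B_A(Y_*)$ with $d_A\le N$ is thus $O(\xi^{N+1})$. The choice $\mathcal G=B_A$ shows that this condition is also necessary. The numbers follow from (10). ∎

Step (i) expresses each relation in terms of the couplings. For instance, put $z_u=m_d-m_s$, $z_d=m_s-m_u$ and $z_s=m_u-m_d$. The last surviving relation is

$$
\sum_{i,j,k,l,n}z_iz_k\,\epsilon_{jln}F(i,j;k,l)=\mathcal V^3f_{2221}.
$$

Here $\sum_iz_iy_i^2=\sum\epsilon_{jln}y_j^2y_l=\mathcal V$, and these sums annihilate the other monomials of (9). After division by $\xi^2$, the right-hand side is of seventh order.

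**The isospin limit.** Let $m_u=m_d$ and $\delta m=m_s-m_u$. Replace each argument of $F$ by 0 for a light quark and by 1 for a strange quark. Since $j$ and $l$ cannot both be strange, twelve values of $F$ occur. Table 1 gives the fourteen independent couplings.

| Channel | Coupling | Definition |
|---|---|---|
| $\Delta^0\to p\rho^-$ | $2R_1$ | $R_1=F_{00;00}$ |
| $\Sigma^{*+}\to\Sigma^+\rho^0$ | $-\sqrt2R_2$ | $R_2=F_{00;01}$ |
| $\Sigma^{*-}\to\Lambda\rho^-$ | $-\sqrt6R_3$ | $3R_3=F_{00;01}+2F_{00;10}$ |
| $\Xi^{*0}\to\Xi^0\rho^0$ | $-\sqrt2R_4$ | $R_4=F_{00;11}$ |
| $\Sigma^{*+}\to p\bar K^{*0}$ | $-2\bar K_1$ | $\bar K_1=F_{10;00}$ |
| $\Xi^{*0}\to\Sigma^+K^{*-}$ | $-2\bar K_2$ | $\bar K_2=F_{10;01}$ |
| $\Xi^{*0}\to\Lambda\bar K^{*0}$ | $\sqrt6\bar K_3$ | $3\bar K_3=F_{10;01}+2F_{10;10}$ |
| $\Omega^-\to\Xi^0K^{*-}$ | $-2\sqrt3\bar K_4$ | $\bar K_4=F_{10;11}$ |
| $\Delta^+\to\Sigma^0K^{*+}$ | $-2\sqrt2K_1$ | $K_1=F_{01;00}$ |
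| $\Sigma^{*+}\to\Xi^0K^{*+}$ | $2K_2$ | $K_2=F_{01;10}$ |
| $\Sigma^{*+}\to\Sigma^+\phi$ | $2\Phi_1+Z_1$ | $\Phi_1=F_{11;00}$ |
| $\Xi^{*0}\to\Xi^0\phi$ | $2\Phi_2+Z_2$ | $\Phi_2=F_{11;10}$ |
| $\Sigma^{*+}\to\Sigma^+\omega$ | $\sqrt2(Z_1-R_2)$ | $Z_1=4\,\delta m\,H(u,d)$ |
| $\Xi^{*0}\to\Xi^0\omega$ | $\sqrt2(Z_2-R_4)$ | $Z_2=4\,\delta m\,H(s,d)$ |

*Table 1. Exact form of each of $g_1,g_2,g_3$ for $m_u=m_d$.*

Let $\nabla_i$ denote the difference between the values 1 and 0 of the argument $i$, and similarly for $j,k,l$. By (9), each such difference produces a factor $\delta m$. The six values of $\nabla_iF$ are encoded in

$$
X_a=\bar K_a-R_a\quad(a=1,\dots,4),\qquad X_5=\Phi_1-K_1,\qquad X_6=\Phi_2-K_2 .
$$

Up to $O(\delta m^2)$ we obtain eight relations,

$$
\begin{gathered}
X_1=X_2=\dots=X_6,\qquad 2(R_1+R_4)=R_2+3R_3,\\
2(K_2-K_1)=3R_3-R_2-2R_1,\qquad Z_1=Z_2 .
\end{gathered} \tag{11}
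$$

The first seven involve only octet mesons and are the first-order relations of [5]. The third differences $2\nabla_i\nabla_k\nabla_lF$ and $\nabla_i\nabla_k(\nabla_l-\nabla_j)F$ give

$$
\boxed{\begin{aligned}
S_1&\equiv2(X_1+X_4)-X_2-3X_3=O(\delta m^3),\\
S_2&\equiv X_4-X_2+X_5-X_6=O(\delta m^3).
\end{aligned}} \tag{12}
$$

These relations, which to our knowledge are new, have the same formal accuracy as Okubo's second-order formula for the decuplet masses [15]. The first involves only $\rho$ and $\bar K^*$ and is independent of $\omega$–$\phi$ mixing.

The lists (11) and (12) are complete. Consider the twelve multilinear monomials in $y_i,y_j,y_k,y_l$ that do not contain $y_jy_l$, together with $H=1$ and $H=y_k$. They give independent contributions to Table 1, and there are $1,5,6,2$ of them in degrees $0,1,2,3$. At most $13,8,2,0$ relations can therefore hold through these orders.

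The LCSR expression for $T_1$ in Appendix C of [1] provides a check. Its only terms that depend on both spectators contain $m_k\langle\bar q_lq_l\rangle+m_l\langle\bar q_kq_k\rangle$. For this amplitude, $S_1$ is thus proportional to $\delta m\,(\langle\bar ss\rangle-\langle\bar uu\rangle)$ times a difference of $K^*$ and $\rho$ parameters. This is a product of three symmetry-breaking factors, as (12) requires.

**The sum rule for $g_3$.** We return to the amplitude (6). Appendix C shows that, up to terms with an explicit factor $m_V^2$, all distribution amplitudes (DAs) cancel in $W$ except the twist-2 longitudinal one, $\phi_\parallel$. With equal Borel parameters $M_1^2=M_2^2=2M^2$, the leading term gives

$$
\big|g_3^{\Delta^0\to p\rho^-}\big|=\frac{f_\rho\,\phi_\parallel(1/2)}{12\sqrt3\,\pi^2m_\rho\lambda_N\lambda_\Delta}\,M^4E_1\!\Big(\frac{s_0}{M^2}\Big)\,e^{(m_1^2+m_2^2)/2M^2}, \tag{13}
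$$

where $E_1(x)=1-e^{-x}(1+x)$ and $s_0$ is the continuum threshold. The residues refer to the currents specified in Appendix C.

## 3 Numerical analysis and discussion

The numbers below are arithmetic on the tables of [1] and on Eq. (13). No fit is made. We write $\tilde g_3$ for the quantity called $g_3$ in [1]. By (5),

$$
g_3=\tilde g_3+\frac{m_1+m_2}{m_V^2}\Big[g_1-\frac{m_1-m_2}{2}\,g_2\Big]. \tag{14}
$$

The relations (12) apply to $\tilde g_3$ as well, since it is also a normalized residue of an invariant amplitude. Table 2 shows their residuals, with $R_1$ as a measure of scale. The units are GeV$^{-1}$ for $g_1$ and GeV$^{-2}$ otherwise.

| Coupling | Current | $R_1$ | $S_1$ | $S_2$ |
|---|---|---|---|---|
| $g_1$ | general | 4.55 | −0.6 | 0.1 |
| $g_1$ | Ioffe | 6.10 | −0.1 | −0.2 |
| $g_2$ | general | 1.65 | 2.6 | 1.8 |
| $g_2$ | Ioffe | 2.65 | 2.5 | −0.9 |
| $\tilde g_3$ | general | −16.75 | 8.9 | −12.9 |
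| $\tilde g_3$ | Ioffe | −17.60 | 32.6 | −3.0 |

*Table 2. The relations (12) evaluated on the central values of [1].*

We draw the following conclusions.

- For $g_1$ both relations are well satisfied. The condition $S_1=0$ predicts $g_1(\Omega^-\to\Xi^0K^{*-})=-15.1$ for the general current and $-19.1$ for the Ioffe current. The direct results are $-14\pm4$ and $-18.8\pm1.4$.

- For $g_2$ the published errors of the $K^*$ channels are too large for a useful test.

- For $\tilde g_3$ the residuals are large. With the Ioffe current, $X_1,\dots,X_4$ are $11.3,\ 11.1,\ 0.1,\ 10.7$, which singles out $\Xi^{*0}\to\Lambda\bar K^{*0}$. For this channel $S_1=0$ requires about $-19$, against the tabulated $-45.5\pm1.7$. That entry should be re-examined.

- For $\Delta^0\to p\rho^-$ take $m_1=1.232$, $m_2=0.939$ and $m_\rho=0.775$ GeV. With $g_1=9.1$, the term $-(m_1+m_2)g_1/m_\rho^2$ equals $-32.9$, nearly all of $\tilde g_3=-33.5$. If the published errors are treated as independent, (14) gives $g_3=-2\pm11$ for the general current and $6\pm4$ for the Ioffe current.

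- Equation (13) avoids this numerical cancellation. We use $f_\rho=0.216$ GeV and $a_2^\parallel=0.15$ [16], so that $\phi_\parallel(1/2)=1.16$. We take the representative residues $\lambda_N=0.026$ GeV$^3$ and $\lambda_\Delta=0.04$ GeV$^3$ [17], and $s_0=2.5$ GeV$^2$. Then $|g_3|=3.6$ at $M^2=1$ GeV$^2$ and $3.8$ at $M^2=1.5$ GeV$^2$, about nine times below the published value. The omitted power corrections, including those of relative order $m_\rho^2/M^2$, need not be small, so this fixes only the order of magnitude.

Theorems 1 and 2 hold to all orders in the expansion about a massive symmetric point. They do not establish how fast that expansion converges at the physical masses, where decay thresholds have opened. Nor do they determine the size of $H$.

In conclusion, the universal function of [1] has an exact counterpart for the physical couplings of the whole meson octet, and one additional function accounts for the singlet. Their polynomial form gives the complete set of linear flavor relations at every order, including two that survive through second order in the isospin limit.

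## Appendix A

Here we list all amplitudes of (8). Let $A(O;i,j)$ be the coupling for emission of $q_i\bar q_j$ with final baryon $O$. It is divided by $2\sqrt3$, $2$ or $\sqrt2$ when the decuplet baryon contains one, two or three different flavors, respectively.

For the six baryons $O^k_n$ with $k\ne n$, let $l$ be the third flavor. With no summation,

$$
A(O^k_n;i,k)=\epsilon_{kln}\big[F(i,k;k,l)+2\delta_{ik}(y_k-y_l)H(k,n)\big], \tag{A.1}
$$

$$
A(O^k_n;i,l)=\epsilon_{kln}\big[-F(i,l;k,k)+2\delta_{il}(y_k-y_l)H(k,n)\big], \tag{A.2}
$$

$$
A(O^k_n;n,n)=2\epsilon_{kln}(y_k-y_l)H(k,n). \tag{A.3}
$$

These are 42 amplitudes. The remaining 18 belong to $O=\mathrm{diag}(o_u,o_d,o_s)$, with $o=(1,-1,0)/\sqrt2$ for $\Sigma^0$ and $o=(1,1,-2)/\sqrt6$ for $\Lambda$. If $(j,l,n)$ is a cyclic permutation of $(u,d,s)$, then

$$
A(O;i,j)=o_nF(i,j;n,l)-o_lF(i,j;l,n)+2\delta_{ij}\sum_ko_kz_kH(k,k). \tag{A.4}
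$$

The combinations of $\Sigma^0$ and $\Lambda$ with $o_l=0$ and with $o_n=0$ isolate the two values of $F$.

## Appendix B

The 60 amplitudes are the components of the vertex with zero total hypercharge and $I_3=0$. Each total-isospin multiplet of each channel supplies one of them. The last two columns include the number of channels in the row.

| Channels | Total isospins | Amplitudes | $\sum I$ |
|---|---|---|---|
| $\Delta N\rho,\ \Delta\Sigma K^*$ | 0, 1, 1, 2, 2, 3 | 12 | 18 |
| $\Delta N\omega,\ \Delta N\phi,\ \Delta\Lambda K^*$ | 1, 2 | 6 | 9 |
| $\Sigma^*\Sigma\rho$ | 0, 1, 1, 1, 2, 2, 3 | 7 | 10 |
| $\Sigma^*\Sigma\omega,\ \Sigma^*\Sigma\phi,\ \Sigma^*\Lambda\rho$ | 0, 1, 2 | 9 | 9 |
| $\Sigma^*\Lambda\omega,\ \Sigma^*\Lambda\phi$ | 1 | 2 | 2 |
| $\Xi^*\Xi\rho,\ \Sigma^*\Xi K^*,\ \Sigma^*N\bar K^*,\ \Xi^*\Sigma\bar K^*$ | 0, 1, 1, 2 | 16 | 16 |
| $\Xi^*\Xi\omega,\ \Xi^*\Xi\phi,\ \Xi^*\Lambda\bar K^*,\ \Omega\Xi\bar K^*$ | 0, 1 | 8 | 4 |
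| Total | | 60 | 68 |

The fourteen entries with $I=0$ correspond to Table 1.

## Appendix C

Here we derive (13). We keep $f_Vm_V$ and $f_V^T$ fixed and drop terms with a further factor $m_V^2$. Then $q^2=0$, and the substitution $\varepsilon\to q$ respects $q\cdot\varepsilon=0$. Under this substitution the coefficient of $\hat q\hat p\gamma_5q_\mu$ in (4) becomes $T_1+T_3-(p\cdot q)T_2=W$. None of the other structures contributes to it.

Now consider the two- and three-particle matrix elements through twist 4 [16]. Apart from the $\phi_\parallel$ term, each term either carries a factor $m_V^2$ or depends on the polarization only through $\varepsilon_\mu q_\nu-\varepsilon_\nu q_\mu$. All of these drop out. For each color, the active quark line is therefore replaced by

$$
Q(x)=-\frac{f_Vm_V}{12}\,\hat q\int_0^1du\,e^{iuq\cdot x}\phi_\parallel(u).
$$

For $\Delta^{++}\to p\rho^+$ take

$$
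\eta=\epsilon^{abc}(u^{aT}C\gamma_\alpha u^b)\gamma_5\gamma^\alpha d^c,\qquad \eta_\mu=\epsilon^{abc}(u^{aT}C\gamma_\mu u^b)u^c .
$$

With free spectator propagators $S=i\hat x/(2\pi^2x^4)$, the six contractions give, up to an overall phase,

$$
\Pi_\mu\big|_{\varepsilon\to q}=12\int d^4x\,e^{ipx}\,\gamma_5\gamma^\alpha Q\,\big\{\mathrm{Tr}[\gamma_\alpha S\gamma_\mu S]+2\gamma_\mu S\gamma_\alpha S\big\}.
$$

The Dirac algebra is

$$
\begin{aligned}
\gamma^\alpha\hat q\big\{\mathrm{Tr}[\gamma_\alpha\hat x\gamma_\mu\hat x]+2\gamma_\mu\hat x\gamma_\alpha\hat x\big\}
&=8x_\mu\hat x\hat q-4x^2\gamma_\mu\hat q-4\hat x\gamma_\mu\hat q\hat x\\
&=16(x_\mu\hat x\hat q-x^2q_\mu)+(\cdots)\gamma_\mu .
\end{aligned}
$$

As a check, the first line vanishes when multiplied by $\gamma^\mu$ from the right, as $\bar\eta_\mu\gamma^\mu=0$ demands.

With $k=p+uq$, and omitting polynomials,

$$
\int d^4x\,e^{ikx}\frac{x_\mu x_\nu}{x^8}=-\frac{i\pi^2}{48}\,(k^2g_{\mu\nu}+2k_\mu k_\nu)\ln(-k^2).
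$$

Since $k_\mu=(p+q)_\mu-(1-u)q_\mu$, we find, again up to a phase,

$$
W=\frac{f_Vm_V}{6\pi^2}\int_0^1du\,(1-u)\,\phi_\parallel(u)\ln[-(p+uq)^2].
$$

The double Borel transformation with continuum subtraction replaces the integral by $-\frac12\phi_\parallel(1/2)M^4E_1(s_0/M^2)$. By (3) and (6), the hadronic side becomes $\lambda_N\lambda_\Delta m_V^2g_3\,e^{-(m_1^2+m_2^2)/2M^2}$. Equating the two, and including the isospin factor $1/\sqrt3$ for $\Delta^0\to p\rho^-$, gives (13).
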